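\documentclass[12pt,a4paper]{amsart}

\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\def\d{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\hcA}{\widehat{\mathcal A}}
\newcommand{\hLambda}{\widehat\Lambda}
\newcommand{\oh}{\overline h}
\newcommand{\of}{\overline f}
\newcommand{\tF}{\widetilde F}
\newcommand{\im}{\mathop{\mathrm{im}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Wronskians and the ILW hierarchy for the Hodge integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
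\subjclass[2020]{37K10, 14H10}

\begin{document}

\begin{abstract}
We give a short proof of Buryak's theorem that the linear Hodge integrals are governed by the hierarchy of the Intermediate Long Wave equation. Under the ELSV formula the first equation of the hierarchy becomes the Darboux transformation of the heat equation, and the dilaton equation then gives all the higher ones. The Dubrovin--Zhang theory, the Witten--Kontsevich theorem and the $\lambda_g$-formula are not used.
\end{abstract}

\maketitle

\section{Introduction}

On the moduli space $\oM_{g,n}$ of stable curves consider the cotangent line classes $\psi_1,\ldots,\psi_n$ and the Chern classes $\lambda_0=1,\lambda_1,\ldots,\lambda_g$ of the Hodge bundle. The linear Hodge integrals are collected in the series
$$
F:=\sum_{\substack{g,n\ge 0\\2g-2+n>0}}\sum_{j=0}^g\frac{\hbar^g\eps^j}{n!}\sum_{k_1,\ldots,k_n\ge 0}t_{k_1}\cdots t_{k_n}\int_{\oM_{g,n}}\lambda_j\psi_1^{k_1}\cdots\psi_n^{k_n}.
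$$
We write $x=t_0$ and introduce two operators, the second of which involves the Bernoulli numbers:
$$
S:=\sum_{g\ge 0}\frac{(-\hbar\eps)^g}{2^{2g}(2g+1)!}\d_x^{2g},\qquad
L:=\sum_{g\ge 1}\hbar^g\eps^{g-1}\frac{|B_{2g}|}{(2g)!}\d_x^{2g}.
$$
Put
$$
\tF:=SF,\qquad \tF_{p,q}:=\frac{\d^2\tF}{\d t_p\d t_q},\qquad U:=\tF_{0,0}.
$$
The Intermediate Long Wave (ILW) equation $u_{t_1}=uu_x+Lu_x$ is hamiltonian, with Poisson operator $\d_x$ and Hamiltonian
$$
\oh_1:=\int\left(\frac{u^3}{6}+\frac12uLu\right)dx.
$$
Our aim is a simple proof of the following result of A.~Buryak \cite[Theorem 1.1 and Proposition~2.2]{Bur15a}. The terminology is recalled in Section~\ref{section: preliminaries}.

\begin{theorem}\label{theorem: main}
Let $\eps$ be a complex number or a formal variable.
\begin{enumerate}
\item For every $n\ge 1$ there is exactly one local functional $\oh_n\in\hLambda^{[0]}$ that commutes with $\oh_1$ and has the form
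\begin{gather}\label{eq: form}
\oh_n=\int\left(\frac{u^{n+2}}{(n+2)!}+O(\hbar)\right)dx.
\end{gather}
These functionals commute with each other, and their coefficients are polynomial in $\eps$.
\item We have $\tF_{0,n}=\left.\frac{\delta\oh_n}{\delta u}\right|_{u=U}$. In particular, $U$ is a solution of the hierarchy
\begin{gather}\label{eq: hierarchy}
\frac{\d u}{\d t_n}=\d_x\frac{\delta\oh_n}{\delta u},\qquad n\ge 1.
\end{gather}
\end{enumerate}
\end{theorem}

The system \eqref{eq: hierarchy} is the deformed KdV hierarchy of \cite{Bur15a}, now usually called the ILW hierarchy. For $\eps=0$ it is the KdV hierarchy, so the theorem contains Witten's conjecture \cite{Wit91}.

The argument in \cite{Bur15a} has two steps. First, the polynomiality theorem for the Dubrovin--Zhang hierarchies \cite{BPS12}, which itself relies on the Witten--Kontsevich theorem and on the Givental group action, is combined with the $\lambda_g$-formula \cite{FP03}. This gives $\oh_1$ up to a sequence of unknown constants. Then the constants are computed. The shortest proof known to us is in \cite{Bur16}. It keeps the first step and does the second with the formula for the one-point Hodge integrals. One can also go through the double ramification hierarchy \cite{Bur15b} and its equivalence with the Dubrovin--Zhang hierarchy \cite{BLS24}.

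The proof below needs neither step. From geometry it takes only the string and dilaton equations and the ELSV formula, which expresses Hurwitz numbers through Hodge integrals. The partition function of the Hurwitz numbers is a Wronskian of solutions of the heat equation. Adding one more solution to the Wronskian is a Darboux transformation, and the equation of this transformation turns out to be the ILW equation for $U$, with all its coefficients. The higher equations follow because a linear equation of the form $\frac{\d Y}{\d t_1}=(U+L)Y_x$, together with the dilaton equation, determines $Y$ from its restriction to $\hbar=t_1=t_2=\ldots=0$.

Several ingredients are borrowed. The idea of transporting an equation for Hurwitz numbers through the ELSV formula is due to M.~Kazarian and S.~Lando \cite{KL07}, and in \cite{Kaz09} it is applied to the series $F$. These papers use the KP equations in the variables $p_m$ (see \cite{Oko00}) and have to invert the ELSV change of variables. Our equation involves only the degree of a covering and the number of its branch points, so no inversion is needed. The Darboux transformation of Wronskians is classical \cite{Cru55,MS91}, and the bilinear ILW equation is known to have the shape of the first modified KP equation (see \cite{TS03}). The conservation laws in Section~\ref{section: pr2} are those of J.~Satsuma, M.~Ablowitz and Y.~Kodama \cite{SAK79}, recalled in \cite[Section 8]{Bur15a}; we include a complete verification. For $\eps=0$ it is known that the first equation and the string and dilaton equations imply the whole hierarchy (see \cite{KL07} and the discussion in \cite{Yan26}). What we have not found in the literature is Lemma~\ref{lemma: Hurwitz} and its use to obtain the ILW equation.

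\begin{remark}
Other links between Hurwitz numbers, the ILW hierarchy and reductions of the 2D Toda hierarchy are studied in \cite{BR18,Tak18,LWZ22}. We do not use them.
\end{remark}

The second theorem of \cite{Bur15a} is a quick consequence of Theorem~\ref{theorem: main}.

\begin{theorem}\label{theorem: DZ}
The Miura transformation $u=Sw$ takes the Dubrovin--Zhang hierarchy of the cohomological field theory $1+\eps\lambda_1+\ldots+\eps^g\lambda_g$, with dependent variable $w$, to the hierarchy with Poisson operator $\d_x$ and Hamiltonians $\oh_n$.
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{section: preliminaries} fixes the notation and lists the elementary properties of $F$. In Section~\ref{section: reformulation} Theorem~\ref{theorem: main} is reduced to three propositions, which are proved in Sections~\ref{section: pr1}, \ref{section: pr2} and~\ref{section: pr3}. Theorem~\ref{theorem: DZ} is derived in Section~\ref{section: DZ}.


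\section{Local functionals and the Hodge potential}\label{section: preliminaries}

The ring of coefficients $R$ will be $\mbC$, if $\eps$ is a number, and $\mbC[\eps]$ or $\mbC[\eps,\eps^{-1}]$, if $\eps$ is a variable.

\subsection{Hamiltonian formalism}

Let $\cA:=R[[u]][u_1,u_2,\ldots]$ be the ring of differential polynomials. We put $u_0=u$, $\d_x=\sum_{k\ge0}u_{k+1}\frac{\d}{\d u_k}$ and give $u_k$ the differential degree $k$. Denote by $\hcA^{[0]}$ the set of series $\sum_g\hbar^gf_g$, where $f_g\in\cA$ has differential degree $2g$. A local functional $\of=\int f\,dx$ is the class of $f$ in $\cA[[\hbar]]/\im\d_x$, and $\hLambda^{[0]}$ is the image of $\hcA^{[0]}$. Define
$$
\frac{\delta\oh}{\delta u}:=\sum_{k\ge0}(-\d_x)^k\frac{\d h}{\d u_k},\qquad
X_{\oh}:=\sum_{k\ge0}\left(\d_x^{k+1}\frac{\delta\oh}{\delta u}\right)\frac{\d}{\d u_k},\qquad
\{\of,\oh\}:=\int\frac{\delta\of}{\delta u}\d_x\frac{\delta\oh}{\delta u}dx=\int X_{\oh}f\,dx.
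$$
Two functionals commute if their bracket is zero. We need two textbook facts (see \cite{Olv93}). First, if $f$ has no constant term and $\frac{\delta\of}{\delta u}=0$, then $\of=0$. Second, since the linearization of a variational derivative is self-adjoint,
\begin{gather}\label{eq: bracket}
\frac{\delta}{\delta u}\{\of,\oh\}=X_{\oh}\frac{\delta\of}{\delta u}-X_{\of}\frac{\delta\oh}{\delta u}.
\end{gather}

\subsection{String and dilaton equations}

Let
$$
E:=2\hbar\frac{\d}{\d\hbar}+\sum_kt_k\frac{\d}{\d t_k},\qquad \cD:=\frac{\d}{\d t_1}-E.
$$
The classes $\lambda_j$ are preserved by pull-back under the forgetful maps. Hence the usual argument \cite{Wit91} gives the string and dilaton equations
\begin{gather}\label{eq: string}
F_x=\sum_{k\ge0}t_{k+1}\frac{\d F}{\d t_k}+\frac{t_0^2}{2}+\frac{\hbar\eps}{24},\qquad \cD F=-2F+\frac{\hbar}{24}.
\end{gather}
We have $[\cD,\frac{\d}{\d t_k}]=\frac{\d}{\d t_k}$ and $[\cD,\hbar]=-2\hbar$. So $\cD$ commutes with $S$, and
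\begin{gather}\label{eq: dilaton}
\tF_{0,1}=(E-1)\tF_x,\qquad \cD\tF_{0,n}=0,\qquad \cD(\d_x^kU)=k\,\d_x^kU.
\end{gather}
The integral of $\psi_1^n$ over $\oM_{0,m}$ is $\delta_{m,n+3}$. Therefore
\begin{gather}\label{eq: genus 0}
\left.\tF_{0,n}\right|_{\hbar=t_1=t_2=\ldots=0}=\frac{x^{n+1}}{(n+1)!},\qquad \left.\d_x^kU\right|_{\hbar=0}=\delta_{k,1}+t_k+O(t^2).
\end{gather}
For $f\in\cA[[\hbar]]$ we denote by $f[U]$ the result of the substitution $u_k=\d_x^kU$.

\begin{lemma}\label{lemma: substitution}
If $f\ne0$, then $f[U]\ne0$. If, moreover, $R=\mbC[\eps,\eps^{-1}]$ and $f$ contains only negative powers of $\eps$, then a negative power of $\eps$ occurs in $f[U]$.
\end{lemma}
\begin{proof}
Expand $f$ in the variables $u_k-\delta_{k,1}$. Take the lowest power of $\hbar$ and, in its coefficient, the terms of the lowest degree. By \eqref{eq: genus 0}, the corresponding terms of $f[U]$ are obtained from these by writing $t_k$ in place of $u_k-\delta_{k,1}$.
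\end{proof}


\section{Reformulation of Theorem \ref{theorem: main}}\label{section: reformulation}

\begin{proposition}\label{proposition: pr1}
We have $\tF_{0,1}=\frac{U^2}{2}+LU$.
\end{proposition}

\begin{proposition}\label{proposition: pr2}
Let $R=\mbC[\eps,\eps^{-1}]$. For every $n\ge1$ some functional $\oh_n\in\hLambda^{[0]}$ of the form~\eqref{eq: form} commutes with $\oh_1$.
\end{proposition}

\begin{proposition}\label{proposition: pr3}
Let $R$ be any of our three rings. If a functional $\oh_n\in\hLambda^{[0]}$ of the form~\eqref{eq: form} commutes with $\oh_1$, then $\frac{\delta\oh_n}{\delta u}[U]=\tF_{0,n}$.
\end{proposition}

Theorem~\ref{theorem: main} is deduced from these statements as follows. Take $\oh_n$ from Proposition~\ref{proposition: pr2} and split its density as $h^++h^-$, where $h^-$ consists of the terms with negative powers of $\eps$. By Proposition~\ref{proposition: pr3},
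$$
\frac{\delta\oh^-}{\delta u}[U]=\tF_{0,n}-\frac{\delta\oh^+}{\delta u}[U].
$$
The right-hand side has no negative powers of $\eps$, so $\oh^-=0$ by Lemma~\ref{lemma: substitution}. Thus $\oh_n$ is defined over $\mbC[\eps]$ and can be specialized to any $\eps\in\mbC$, including $\eps=0$. This proves existence.

Proposition~\ref{proposition: pr3} now gives part (2), and together with Lemma~\ref{lemma: substitution} it gives uniqueness. Finally, by \eqref{eq: hierarchy} we have $(X_{\oh_n}f)[U]=\frac{\d}{\d t_n}f[U]$ for every $f$. Hence \eqref{eq: bracket} implies that
$$
\left(\frac{\delta}{\delta u}\{\oh_m,\oh_n\}\right)[U]=\frac{\d\tF_{0,m}}{\d t_n}-\frac{\d\tF_{0,n}}{\d t_m}=0,
$$
and $\{\oh_m,\oh_n\}=0$, again by Lemma~\ref{lemma: substitution}.


\section{Proof of Proposition \ref{proposition: pr1}}\label{section: pr1}

Give $t_k$, $\hbar$, $\eps$ the degrees $1-k$, $3$, $-1$. Since $\dim\oM_{g,n}=3g-3+n$, the series $F$ and $\tF$ are homogeneous of degree $3$, and both sides of the required identity are homogeneous of degree $2$. So it is enough to treat the case $\eps=-1$. We put $\eps=-1$ and $\hbar=\beta^2$. Then
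\begin{gather}\label{eq: S and L}
S=\frac{\sinh(\beta\d_x/2)}{\beta\d_x/2},\qquad 1+L=\frac{\beta\d_x}{2}\coth\frac{\beta\d_x}{2}.
\end{gather}

\subsection{Hurwitz numbers}

For a partition $\nu$, let $s_\nu$ be the Schur function, written in the power sums $p_1,p_2,\ldots$. Let $\dim\nu$ be the dimension of the corresponding representation of the symmetric group, and let $c(\nu):=\frac12\sum_i\nu_i(\nu_i-2i+1)$. By the Frobenius formula (see \cite{Oko00,KL07}), the generating series $H$ of the connected simple Hurwitz numbers is given by
\begin{gather}\label{eq: Frobenius}
e^H=\sum_\nu\frac{\dim\nu}{|\nu|!}e^{\beta c(\nu)}s_\nu.
\end{gather}
The ELSV formula \cite{ELSV01} states that
\begin{gather}\label{eq: ELSV}
H=\sum_{g\ge0,\,n\ge1}\frac{\beta^{2g-2}}{n!}\sum_{m_1,\ldots,m_n\ge1}q_{m_1}\cdots q_{m_n}\int_{\oM_{g,n}}\frac{1-\lambda_1+\ldots+(-1)^g\lambda_g}{\prod_i(1-m_i\psi_i)},\qquad q_m:=\beta^{m+1}\frac{m^m}{m!}p_m.
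\end{gather}
Here the integrals over $\oM_{0,1}$ and $\oM_{0,2}$ stand for $\frac{1}{m_1^2}$ and $\frac1{m_1+m_2}$.

Let $\deg p_m=m$, and let $D:=\sum_mmp_m\frac{\d}{\d p_m}$ be the degree operator.

\begin{lemma}\label{lemma: Hurwitz}
The series $\phi:=2\sinh(\beta D/2)H$ satisfies
\begin{gather}\label{eq: Hurwitz}
\frac{\d\phi}{\d\beta}=\frac12(D\phi)^2+\cosh(\beta D/2)D^2H.
\end{gather}
\end{lemma}
\begin{proof}
Fix $N\ge1$. Let $s_k$ be the one-row Schur functions, with $s_0=1$ and $s_k=0$ for $k<0$. The series
$$
f_j:=\sum_{l\ge0}\frac{s_{l-j}}{l!}e^{(l-N)y+(l-N)^2\beta/2}\in\mbC[[y,\beta,p_1,p_2,\ldots]],\qquad 0\le j\le N,
$$
are annihilated by the heat operator $T:=\d_\beta-\frac12\d_y^2$. For $r=N,N+1$ let $W_r$ be the Wronskian of $f_0,\ldots,f_{r-1}$ with respect to $y$.

Expand $W_r$ by the Cauchy--Binet formula. The terms are indexed by sequences $l_1>\ldots>l_r\ge0$, which we write as $l_i=\nu_i+r-i$. Each term contains a Vandermonde determinant and a Jacobi--Trudi determinant, and (see \cite[Chapter I]{Mac95})
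$$
\frac{\prod_{i<j}(l_i-l_j)}{\prod_il_i!}=\frac{\dim\nu}{|\nu|!},\qquad \det(s_{l_i-r+j})_{1\le i,j\le r}=s_\nu.
$$
Therefore
$$
W_r=\sum_{\nu\text{ with at most $r$ parts}}\frac{\dim\nu}{|\nu|!}s_\nu\exp\sum_{i=1}^r\left((l_i-N)y+(l_i-N)^2\frac\beta2\right).
$$
Let $\gamma:=\sum_{i=1}^N(-iy+i^2\beta/2)$. The exponent equals $\gamma+\beta c(\nu)+|\nu|(y-\beta/2)$ for $r=N$, and $\gamma+\beta c(\nu)+|\nu|(y+\beta/2)$ for $r=N+1$. Put $H^\pm:=e^{(y\pm\beta/2)D}H$. By \eqref{eq: Frobenius}, modulo terms of degree greater than $N$ in the variables $p_m$,
\begin{gather}\label{eq: Wronskians}
W_N\equiv e^{\gamma+H^-},\qquad W_{N+1}\equiv e^{\gamma+H^+}.
\end{gather}
In particular, both Wronskians are invertible.

Next we recall the Darboux transformation. Define a differential operator $P$ in $y$ by letting $Pf$ be the Wronskian of $f_0,\ldots,f_{N-1},f$ divided by $W_N$. Then $P=\d_y^N+a\d_y^{N-1}+\ldots$, where $a=-\d_y\log W_N$. The operator
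$$
(T+a_y)\circ P-P\circ T=P_\beta-P_y\circ\d_y-\tfrac12P_{yy}+a_yP,
$$
where the subscripts denote derivatives of the coefficients, has order less than $N$ and annihilates $f_0,\ldots,f_{N-1}$. Since $W_N$ is invertible, this operator is zero. Applying it to $f_N$, we get
$$
\left(\d_\beta-\tfrac12\d_y^2-(\log W_N)_{yy}\right)\frac{W_{N+1}}{W_N}=0.
$$
Substitute \eqref{eq: Wronskians} here. As $N$ is arbitrary, the series $\Phi:=H^+-H^-$ satisfies
$$
\Phi_\beta=\tfrac12\Phi_y^2+\tfrac12\Phi_{yy}+H^-_{yy}=\tfrac12\Phi_y^2+\tfrac12(H^++H^-)_{yy}.
$$
On $H^\pm$ the derivative $\d_y$ acts as $D$, so at $y=0$ this is \eqref{eq: Hurwitz}.
\end{proof}

\subsection{From Hurwitz numbers to Hodge integrals}

Make the substitution
$$
t_k=\sum_{m\ge1}m^kq_m,
$$
and use the same formula to define $t_{-1}$ and $t_{-2}$. In each of our series in $\hbar,t_0,t_1,\ldots$, the terms of a given degree in $\hbar$ and a given total degree in the $t_k$ form a polynomial. The substitution is well defined on such series. It is also injective on them, because the linear forms $\sum_m m^kq_m$ are linearly independent. Since $Dq_m=mq_m$ and $\beta\d_\beta q_m=(m+1)q_m$, we have
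\begin{gather}\label{eq: operators}
Dt_k=t_{k+1},\qquad \beta\d_\beta=D+E\quad\text{on series in $\hbar$ and the $t_k$}.
\end{gather}

The terms of $F$ with $n=0$ vanish for dimension reasons, so \eqref{eq: ELSV} reads
$$
\beta^2H=F+t_{-2}+\frac12\sum_{a,b\ge1}\frac{q_aq_b}{a+b}.
$$
The operator $D$ sends the last two summands to $t_{-1}+\frac{t_0^2}{2}$. The string equation and its $x$-derivatives now give
$$
\beta^2D^kH=\d_x^kF+
\begin{cases}
t_{-1}+\frac{\beta^2}{24},&\text{if $k=1$},\\
-1,&\text{if $k=3$},\\
0,&\text{if $k=2$ or $k\ge4$}.
\end{cases}
$$
In the sum $\beta\phi=\beta^2DH+\frac{\beta^2}{24}\beta^2D^3H+\ldots$ the two constants cancel. Using \eqref{eq: S and L}, we obtain
$$
\beta\phi=\tF_x+t_{-1},\qquad \beta D\phi=U,\qquad \beta^2\cosh(\beta D/2)D^2H=\cosh(\beta\d_x/2)F_{xx}=(1+L)U.
$$
Moreover, by \eqref{eq: operators} and \eqref{eq: dilaton},
$$
\beta^2\frac{\d\phi}{\d\beta}=(\beta\d_\beta-1)(\beta\phi)=\beta D\phi+(E-1)(\tF_x+t_{-1})=U+\tF_{0,1}.
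$$
Thus equation \eqref{eq: Hurwitz}, multiplied by $\beta^2$, says that $U+\tF_{0,1}=\frac{U^2}{2}+(1+L)U$. The proposition is proved.


\section{Proof of Proposition \ref{proposition: pr2}}\label{section: pr2}

The rescaling $u_k\mapsto-\eps u_k$, $\hbar\mapsto-\eps\hbar$ takes $\oh_1|_{\eps=-1}$ to $-\eps^3\oh_1$ and preserves commutativity. So we may again assume that $\eps=-1$ and $\hbar=\beta^2$.

Let $\cB:=\mbC[u,u_1,\ldots][[\beta]]$ and $X:=X_{\oh_1}$. Consider the operators
$$
A:=1+L,\qquad M:=A+\frac\beta2\d_x=\frac{\beta\d_x}{1-e^{-\beta\d_x}}.
$$
Following \cite{SAK79}, define $\sigma=\sum_{k\ge1}\sigma_kz^{-k}$, $\sigma_k\in\cB$, by
\begin{gather}\label{eq: sigma}
\sigma=\log\left(1+\frac{u-M\sigma}{z}\right).
\end{gather}
This equation determines the $\sigma_k$ recursively. By induction, the coefficient of $\beta^i$ in $\sigma_k$ has differential degree $i$, and $\sigma_k|_{\beta=0}$ is a polynomial in $u$ with leading term $(-1)^{k-1}u^k/k$ and without a constant term.

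\begin{lemma}\label{lemma: conservation}
We have $X\sigma_k\in\im\d_x$ for all $k$.
\end{lemma}
\begin{proof}
We work in $\cB((z^{-1}))$. Put $a:=M\sigma$ and $b:=ze^\sigma$, so that $a+b=u+z$ by \eqref{eq: sigma}. The derivation $X':=X+(z+1)\d_x$ satisfies $X'u=(u+z)u_x+Au_x$. In other words,
\begin{gather}\label{eq: linear}
(M+b)X'\sigma=(a+b)(a+b)_x+A(a+b)_x.
\end{gather}
Since $b=z+O(1)$, the operator $M+b$ is injective. So it suffices to check that \eqref{eq: linear} remains true when $X'\sigma$ is replaced by the total derivative
$$
Q:=\d_x\left(M^{-1}\frac{a^2}{2}+A\sigma+b\right).
$$
On the one hand,
$$
MQ=aa_x+Aa_x+Ab_x+\frac\beta2b_{xx}.
$$
On the other hand, $\d_xM^{-1}=\beta^{-1}(1-e^{-\beta\d_x})$, and $e^{-\beta\d_x}$ is a ring automorphism that sends $a$ to $a-\beta\sigma_x$. Also $A\sigma=a-\frac\beta2\sigma_x$. Hence
$$
Q=\frac{a^2-(a-\beta\sigma_x)^2}{2\beta}+a_x-\frac\beta2\sigma_{xx}+b_x=a\sigma_x+a_x+b_x-\frac\beta2(\sigma_x^2+\sigma_{xx}).
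$$
Because $b_x=b\sigma_x$, this gives
$$
bQ=(ab)_x+bb_x-\frac\beta2b_{xx}.
$$
The sum of $MQ$ and $bQ$ is the right-hand side of \eqref{eq: linear}.
\end{proof}

Some linear combination of $\sigma_1,\ldots,\sigma_{n+2}$ has the form $\frac{u^{n+2}}{(n+2)!}+O(\beta)$. Let $h_n\in\hcA^{[0]}$ be its even part with respect to $\beta$. The derivation $X$ involves only even powers of $\beta$, so $\{\oh_n,\oh_1\}=\int Xh_n\,dx=0$ by Lemma~\ref{lemma: conservation}. The proposition is proved.


\section{Proof of Proposition \ref{proposition: pr3}}\label{section: pr3}

Let $g_n:=\frac{\delta\oh_n}{\delta u}\in\hcA^{[0]}$. We show that both $Y=\tF_{0,n}$ and $Y=g_n[U]$ satisfy
\begin{gather}\label{eq: two equations}
\frac{\d Y}{\d t_1}=(U+L)Y_x,\qquad \frac{\d Y}{\d t_1}=EY.
\end{gather}
For $\tF_{0,n}$, the first equation is the $t_n$-derivative of Proposition~\ref{proposition: pr1}, and the second is contained in~\eqref{eq: dilaton}.

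Consider $g_n[U]$. Since $\{\oh_n,\oh_1\}=0$, formula \eqref{eq: bracket} gives
$$
X_{\oh_1}g_n=X_{\oh_n}\left(\frac{u^2}{2}+Lu\right)=(u+L)\d_xg_n.
$$
By Proposition~\ref{proposition: pr1}, the substitution of $U$ turns $X_{\oh_1}$ into $\frac{\d}{\d t_1}$, which proves the first equation. The derivation $\cD$ multiplies $\d_x^kU$ by $k$ and $\hbar$ by $-2$. So it annihilates $f[U]$ for every $f\in\hcA^{[0]}$, which proves the second.

It follows that the difference $Y:=g_n[U]-\tF_{0,n}$ satisfies
\begin{gather}\label{eq: difference}
EY=(U+L)Y_x.
\end{gather}
Give $x$ the weight $0$, the variables $t_1,t_2,\ldots$ the weight $1$, and $\hbar$ the weight $2$. By \eqref{eq: genus 0}, the parts of weight zero in $U$ and $Y$ are $x$ and $0$. Suppose $Y\ne0$, and let $Y_d$, $d\ge1$, be its nonzero part of the lowest weight. The operator $L$ raises the weight, so in weight $d$ equation \eqref{eq: difference} reads
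$$
(d+x\d_x)Y_d=x\d_xY_d.
$$
Hence $Y_d=0$, a contradiction. This proves the proposition and, with it, Theorem~\ref{theorem: main}.


\section{Dubrovin--Zhang hierarchy}\label{section: DZ}

Here we prove Theorem~\ref{theorem: DZ}. We use only the following features of the construction in \cite{BPS12}. The Hamiltonians are $\int\Omega_{0,n+1}dx$, $n\ge1$, where $\Omega_{0,n}$ is the expression of $\frac{\d^2F}{\d t_0\d t_n}$ through $w=F_{xx}$ and its $x$-derivatives. The Poisson operator is a series in $\hbar$ of differential operators of finite order, whose coefficients are differential polynomials. The series $F_{xx}$ is a solution of the hierarchy.

Let $g_n=\frac{\delta\oh_n}{\delta u}$. By Theorem~\ref{theorem: main}, in the variable $u=Sw$ we have $\Omega_{0,n+1}=S^{-1}g_{n+1}$. Therefore
$$
\int\Omega_{0,n+1}dx=\int g_{n+1}dx=\int\frac{\d h_{n+1}}{\d u}dx.
$$
The operator $\frac{\d}{\d u}$ is a derivation of the bracket. It sends $\oh_1$ to $\int\frac{u^2}{2}dx$, which commutes with every local functional. So the functional above commutes with $\oh_1$. It has the form \eqref{eq: form}, and hence equals $\oh_n$.

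Let $K$ be the Poisson operator in the variable $u$. The series $U$ solves both the transformed hierarchy and \eqref{eq: hierarchy}, so $(K-\d_x)g_n=0$ for all $n\ge1$ by Lemma~\ref{lemma: substitution}. Suppose $K\ne\d_x$, and let $K'=\sum_{j=0}^ra_j\d_x^j$, $a_r\ne0$, be the coefficient of the lowest power of $\hbar$ in $K-\d_x$. Then $K'(u^m)=0$ for all $m\ge2$. But $u^{-m}K'(u^m)$ is a polynomial in $m$ with leading coefficient $a_r(u_1/u)^r\ne0$. This contradiction shows that $K=\d_x$, and the theorem is proved.


\end{document}
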